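# Cusps survive rigidity in Nambu-Goto dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nambu-Goto strings form cusps, and a term quadratic in the extrinsic curvature is often expected to remove them. We prove that the cusps are stable under this correction. A Raychaudhuri equation on the world-sheet turns the fourth order equation of the rigid string into a polynomial wave system that remains regular at a cusp. The cusps are exactly the zeros of one smooth function built from its solution. For every value of the rigidity, and with no symmetry assumption, we show that in $2+1$ dimensions every rigid string that starts near a Nambu-Goto loop forms a cusp, and that in $3+1$ dimensions every nondegenerate cusp persists. For nondegenerate cusps and positive rigidity $\alpha$, the admissible perturbation shrinks at most like a power of $\alpha$ as $\alpha\to0$. Three examples illustrate the results.

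PACS Nos.: 11.25.-w, 11.27.+d, 02.30.Jr

## 1. Introduction

A smooth Nambu-Goto string can reach the speed of light at a point and form a cusp [1,2]. Cusps of cosmic strings emit bursts of gravitational waves [3], so it matters whether they survive corrections to the action. For the uncorrected string the problem is solved. Every closed string in $2+1$ dimensions becomes singular, as shown by Hoppe [4] and by Nguyen and Tian [5]. Jerrard, Novaga and Orlandi [6] showed that in $3+1$ dimensions the loops with cusps and those without both contain open sets, and that in higher dimensions cusps are generically absent. Singularities of Nambu-Goto membranes are studied in [7,8].

The basic higher derivative correction is the rigidity term of Polyakov [9] and Kleinert [10]. Because it penalizes curvature, terms of this kind have long been discussed as a way of suppressing cusps and kinks [11–13]. Nambu-Goto solutions also solve the rigid equation [11], but they form a subset of infinite codimension in its phase space. Moreover, the equation for their perturbations has a potential that diverges at a cusp. Their existence therefore does not tell us whether nearby rigid strings have cusps. The previous work known to us treats special trajectories or formal expansions.

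Cervantes and García-Aspeitia [13] proposed to predict cusps, also for higher order actions, with the generalized Raychaudhuri equation of Capovilla and Guven [14]. They separate variables and look for zeros of a solution of a linear ordinary differential equation, and they test this numerically on three symmetric strings. Such zeros can be placed anywhere by a choice of initial values, so they do not by themselves give a criterion.

Here we give an exact criterion for the rigid string, and use a Raychaudhuri equation to remove the singularity from the equations of motion (Theorem 1). We then prove that cusps form for open sets of rigid initial data, containing every Nambu-Goto loop in $2+1$ dimensions (Theorem 2) and the loops with nondegenerate cusps in $3+1$ dimensions (Theorem 3). This carries the cusp formation results of [4–6] over to a fourth order theory. The main estimate controls the passage through a cusp as the rigidity tends to zero, with only a polynomial loss.

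The first order action that we start from is not a new idea. Weyl invariant first order actions for the rigid string, with an auxiliary spacetime vector, go back to Lindström, Roček and van Nieuwenhuizen [15]. For Riemannian Willmore surfaces, a Riccati equation leads to harmonic maps in the work of Hélein [16] and Ma [17]. To our knowledge, the use of this structure at cusps, the stability theorems and the uniform estimate are new.

Section 2 fixes the geometry and the notation. Section 3 derives the regular system and proves the theorems. Section 4 contains the examples, and Section 5 the conclusions and the limits of the results.

## 2. Geometry formalism

Consider a closed string $X(\tau,\sigma)$, with $\sigma\in\mathbb R/2\pi\mathbb Z$, in Minkowski space $\mathbb R^{1,n}$, $n\ge2$, of signature $(-,+,\dots,+)$. A dot is the Minkowski product, $A^2=A\cdot A$, and $|A|$ is the Euclidean norm in a fixed inertial frame. Subscripts on $X$ and on other vector fields denote partial derivatives. All data are smooth.

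The induced metric is $g_{ab}=X_a\cdot X_b$, the extrinsic curvature is the normal vector $K_{ab}=(X_{ab})^\perp$, and $H=g^{ab}K_{ab}$. A *rigid string* is a timelike immersion that is critical, under compactly supported variations, for

$$
S=-\int(\mu+\alpha H^2)\sqrt{-g}=-\alpha\int(2m^2+H^2)\sqrt{-g},\qquad m^2=\frac{\mu}{2\alpha}. \tag{1}
$$

Here $\mu>0$ is the tension and $\alpha\neq0$ is the rigidity, so $m^2$ may have either sign. By the Gauss equation, $H^2-K_{ab}\cdot K^{ab}$ is the scalar curvature, which is a total derivative in two dimensions. Thus (1) covers both parity-even quadratic invariants. Its equation of motion is

$$
\widetilde\Delta H+(H\cdot K^{ab})K_{ab}-\tfrac12H^2H=m^2H, \tag{2}
$$

where $\widetilde\Delta$ is the wave operator of the normal bundle.

Put $u=\tau+\sigma$ and $v=\tau-\sigma$. Unless $g^{ab}$ is written, from now on indices are raised with $\mathrm{diag}(-1,1)$, and $\Box=-\partial_\tau^2+\partial_\sigma^2=-4\partial_u\partial_v$. We use the conformal gauge

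$$
X_u^2=X_v^2=0, \tag{3}
$$

with $X_u,X_v$ future directed. It is obtained by labelling each point with the two parameter values at which its null lines meet the initial curve. The conformal factor is $\Omega=X_\sigma^2=-2X_u\cdot X_v$, and $\Box X=\Omega H$.

Write $X_u=X_u^0(1,p)$ and $X_v=X_v^0(1,q)$, with unit vectors $p,q\in S^{n-1}$. Then

$$
\Omega=4X_u^0X_v^0\,\rho^2,\qquad \rho=\tfrac12|p-q|. \tag{4}
$$

The transverse velocity of the string is $(p+q)/2$, so its Lorentz factor is $1/\rho$.

A *kink* is a discontinuity of $p$ or $q$. A *cusp* is a point where $p=q$. The Lorentz factor diverges there, so the world-sheet has no continuation as a timelike $C^1$ immersion. A cusp is *nondegenerate* if $d(p-q)$ has rank $n-1$ at that point.

Equation (2) is of fourth order. Its *initial data* at $\tau=0$ are $X$ and $X_\tau$, satisfying (3) with $\Omega>0$, together with two arbitrary normal fields $H_0=H$ and $\dot H_0=(\partial_\tau H)^\perp$.

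A *Nambu-Goto loop* is a solution with $H=0$. In units in which its energy is $2\pi\mu$, it has the form

$$
\bar X_u=\tfrac12\big(1,\bar p(u)\big),\qquad \bar X_v=\tfrac12\big(1,\bar q(v)\big),\qquad \oint\bar p=\oint\bar q, \tag{5}
$$

where $\bar p,\bar q$ are $2\pi$-periodic. We assume that it has no cusp at $\tau=0$. The distance of rigid initial data from this loop is

$$
\delta=\|X-\bar X\|_{C^2}+\|X_\tau-\bar X_\tau\|_{C^1}+\|H_0\|_{C^2}+\|\dot H_0\|_{C^1}, \tag{6}
$$

with all norms taken on the circle $\tau=0$.

Finally, define the matrix $M=M[X]$ by

$$
M\xi=\tfrac12(X_a\cdot X^a)\,\xi-(\xi\cdot X^a)X_a. \tag{7}
$$

In the gauge (3) we have $M\xi=\Omega\,\xi^\perp$ wherever $\Omega>0$, and $M^2=\Omega M$ everywhere. The normal projector diverges at a cusp, but $M$ is a polynomial in $\partial X$.

## 3. Raychaudhuri equation for the rigid string

Let $Z$ be an auxiliary spacetime vector field and $\gamma_{ab}$ an auxiliary world-sheet metric. Define

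$$
I[X,Z,\gamma]=\int\gamma^{ab}G_{ab}\sqrt{-\gamma},
$$

$$
G_{ab}=(m^2-2Z^2)X_a\cdot X_b-2(Z_a\cdot X_b+Z_b\cdot X_a)+4(Z\cdot X_a)(Z\cdot X_b). \tag{8}
$$

This action is Weyl invariant. For flat $\gamma$, variation of $Z$ and of $X$ gives

$$
\Box X=2MZ,\qquad \partial_aP^a=0,\qquad P_a=(m^2-2Z^2)X_a-2Z_a+4(Z\cdot X_a)Z. \tag{9}
$$

Expanding the second equation and using the first, we obtain the equivalent system

$$
\Box X=2MZ,\qquad \Box Z=m^2MZ+R, \tag{10}
$$

$$
R=-2Z^2MZ+4(Z\cdot MZ)Z+2\big[(Z_a\cdot X^a)Z+(Z\cdot X^a)Z_a-(Z\cdot Z_a)X^a\big].
$$

This is a semilinear wave system with polynomial right-hand side. It contains no division by $\Omega$.

In the gauge (3), the conditions $G_{uu}=G_{vv}=0$ read

$$
Z_u\cdot X_u=(Z\cdot X_u)^2,\qquad Z_v\cdot X_v=(Z\cdot X_v)^2. \tag{11}
$$

Where $\Omega>0$, the first equation in (10) says that $Z^\perp=H/2$, and (11) governs the tangential part of $Z$. Indeed, let $k$ be $X_u/\Omega$ or $X_v/\Omega$. Each is the tangent of an affinely parametrized null geodesic of the world-sheet, so its derivative along itself is $K(k,k)$. With $\vartheta=-Z\cdot k$, (11) becomes the Raychaudhuri equation

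$$
\vartheta'+\vartheta^2+\tfrac12H\cdot K(k,k)=0. \tag{12}
$$

Thus every timelike immersion carries, for a short time, a field $Z$ that satisfies (11) and $Z^\perp=H/2$. The initial values of the two expansions $\vartheta$ are arbitrary.

Once these values are chosen, the initial data of Section 2 determine Cauchy data for (10):

- The field $Z$ has normal part $H_0/2$, and its tangential part $Z^\top$ is given by the two expansions.
- The normal part of $Z_\tau$ is $\dot H_0/2+K(\partial_\tau,Z^\top)$, where $K_{\tau\tau}=K_{\sigma\sigma}-\Omega H_0$.
- The tangential part of $Z_\tau$ is fixed by (11).

We call these Cauchy data a *lift* of the initial data. Unless stated otherwise we take $\vartheta=0$ at $\tau=0$.

**Theorem 1.** *Let $(X,Z)$ be the maximal smooth solution of (10), on $0\le\tau<\tau_*$, whose Cauchy data are a lift of rigid initial data.*

*(a) Conditions (3) and (11) hold for all $\tau<\tau_*$, and $X_u,X_v$ never vanish. Hence $p$ and $q$ are smooth, no kink forms, and the cusps are exactly the zeros of $\Omega$.*

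*(b) The map $X$ is a rigid string wherever $\Omega>0$. Up to the first cusp, it is the only rigid string in conformal gauge with the given initial data.*

*(c) If $\tau_*<\infty$, then $|Z|+|X^0|$ is unbounded on $[0,\tau_*)$.*

*Proof.* Integration along characteristics gives, in the standard way, a unique local smooth solution of (10). It depends continuously on the data and continues as long as its $C^1$ norm stays bounded.

(a) The first equation in (10) is

$$
X_{uv}=(X_u\cdot X_v)Z-(Z\cdot X_u)X_v-(Z\cdot X_v)X_u. \tag{13}
$$

Along each line $u=\text{const}$ this is a linear homogeneous equation for $X_u$, so $X_u$ never vanishes. It also gives $\partial_v(X_u^2)=-2(Z\cdot X_v)X_u^2$. Hence $X_u$ remains null, and therefore future directed. The same holds for $X_v$.

For flat $\gamma$, $I$ is a sigma model action whose traceless stress tensor has components $G_{uu}$ and $G_{vv}$. Its conservation gives $\partial_vG_{uu}=\partial_uG_{vv}=0$, so (11) propagates. The statement about cusps follows from (4).

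(b) For any timelike immersion and any $Z$ we have $g^{ab}\nabla_a(Z\cdot X_b)=g^{ab}Z_a\cdot X_b+Z\cdot H$. Therefore

$$
g^{ab}G_{ab}=2m^2+H^2-(H-2Z^\perp)^2-4g^{ab}\nabla_a(Z\cdot X_b). \tag{14}
$$

Suppose that (3), (11) and $H=2Z^\perp$ hold. Make a compactly supported variation of $X$, keeping $Z$ fixed. The square in (14) has zero first variation, and the divergence does not contribute. Hence the first variations of $-S/\alpha$ and of $I[X,Z,g[X]]$ agree.

In the latter, the variation of the metric multiplies the traceless part of $G_{ab}$, which vanishes by (11). What remains is $-2\int\partial_aP^a\cdot\delta X\,d\tau\,d\sigma$. We conclude that, under these three conditions, $X$ is a rigid string if and only if $\partial_aP^a=0$. This proves the first assertion.

For uniqueness, let $\tilde X$ be another rigid string with the same data. Suppose that it agrees with $X$ up to a time $\tau_0\ge0$ before the first cusp. Solve (12) on $\tilde X$ for a short time, starting at $\tau_0$ with the expansions of $(X,Z)$. By the equivalence just proved, the resulting pair $(\tilde X,\tilde Z)$ solves (10). It has the same Cauchy data at $\tau_0$ as $(X,Z)$, so the two strings agree beyond $\tau_0$.

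(c) Suppose that $|Z|,|X^0|\le B$. Since $|X_v|=\sqrt2\,X^0_v$, (13) gives

$$
\big|\partial_v\log|X_u|\big|\le3\sqrt2\,B\,X_v^0.
$$

The integral of $X_v^0\,dv$ along a line $u=\text{const}$ is at most $2B$. So $X_u$ is bounded, and likewise $X_v$. The equation for $Z$ is then linear in $\partial Z$ with bounded coefficients, and Gronwall's inequality bounds $\partial Z$. The solution therefore continues past $\tau_*$, a contradiction. ∎

The Lagrangian density is smooth at a cusp, because

$$
\Omega H^2=4Z\cdot MZ=4\Omega Z^2+16(Z\cdot X_u)(Z\cdot X_v). \tag{15}
$$

This explains why the rigidity term puts no infinite barrier in the way of a cusp, even when $H$ diverges.

### 3.1. Analysis of the mass matrix

A Nambu-Goto loop solves (10) with $Z=0$, for all time and through all its cusps. Linearizing about it gives

$$
\Box Z=m^2\bar MZ+F,\qquad \bar M=M[\bar X], \tag{16}
$$

where we have added a source $F$.

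Small positive rigidity means large $m$. A direct use of Gronwall's inequality then loses a factor that is exponential in $m$. To do better we need an energy estimate. The difficulty is that $\bar M$ is not diagonalizable at a cusp, where it is nonzero and nilpotent.

On a time interval $[0,T']$, $T'\le T$, put

$$
\|f\|=\sup_\tau\big(\|f\|_{C^2(S^1)}+\|f_\tau\|_{C^1(S^1)}\big),\qquad [F]=\sup_\tau\|F\|_{C^1(S^1)}.
$$

Let $\|f\|_{\rm in}$ be the first expression evaluated at $\tau=0$. Define

$$
J=\int_0^T\frac{d\tau}{\rho_*(\tau)+m^{-1/2}},\qquad \rho_*(\tau)=\min_\sigma\bar\rho(\tau,\sigma).
$$

The positive constants $C$ and $c$ below depend only on $\bar X$ and on an upper bound for $T$, unless stated otherwise.

**Lemma 1.** *For $m\ge1$, every solution of (16) satisfies*

$$
\|Z\|\le Cm^6e^{CJ}\big(\|Z\|_{\rm in}+[F]\big).
$$

*Proof.* We omit the bars. By (5), $X_\tau^2=-\rho^2$, $X_\sigma^2=\rho^2$ and $X_\tau\cdot X_\sigma=0$, and

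$$
M\xi=\rho^2\xi+(\xi\cdot X_\tau)X_\tau-(\xi\cdot X_\sigma)X_\sigma.
$$

The vector $X_\sigma$, and all derivatives of $X_\tau$ and $X_\sigma$, are bounded and have zero time component.

*Step 1: a norm adapted to the string.* Let $e_0=(1,0,\dots,0)$ and set

$$
r^2=\rho^2+\frac1m,\qquad \nu^2=\rho^2+\frac2m+\frac1{m^2},\qquad U=\frac{X_\tau+e_0/m}{\nu}.
$$

Then $U^2=-1$ and $r\le\nu\le\sqrt3\,r$. The form $h(\xi,\xi')=\xi\cdot\xi'+2(\xi\cdot U)(\xi'\cdot U)$ is the Euclidean product in the rest frame of $U$. In particular $|\xi\cdot\xi'|\le|\xi|_h|\xi'|_h$. Since $U^0\le2m^{1/2}$,

$$
c\,m^{-1/2}|\xi|\le|\xi|_h\le Cm^{1/2}|\xi|. \tag{17}
$$

Direct calculation gives $|X_\tau|_h\le\sqrt2\,r$ and $|X_\sigma|_h=\rho$. If $\xi^0=0$, then $|\xi|_h^2=|\xi|^2+2(\xi\cdot X_\tau)^2/\nu^2$. For $\partial=\partial_\tau$ or $\partial_\sigma$, the products

$$
\partial X_\tau\cdot X_\tau=-X_\sigma\cdot\partial X_\sigma,\qquad \partial X_\sigma\cdot X_\tau=-X_\sigma\cdot\partial X_\tau
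$$

are $O(\rho)$. It follows that

$$
|\partial^jX_\tau|_h+|\partial^jX_\sigma|_h\le Cr^{1-j},\qquad |\partial^jr^2|\le Cr^{2-j},\qquad j=0,1,2.
$$

Hence $|\partial U|_h\le C/r$. For the form $h$ and the matrix $Q=M/r^2$ we obtain

$$
|(\partial h)(\xi,\xi')|\le\frac Cr|\xi|_h|\xi'|_h,\qquad |(\partial^jQ)\xi|_h\le\frac C{r^j}|\xi|_h,\qquad j=0,1,2. \tag{18}
$$

*Step 2: splitting the equation.* From $M^2=\rho^2M$ we get the exact identities

$$
QM=\rho^2Q,\qquad (1-Q)M=Q/m.
$$

Put $W=QZ$, $V=Z-W$ and $D=\partial_\tau^2-\partial_\sigma^2$. Equation (16) becomes

$$
DW+m^2r^2W=mW+\mathcal C-QF,\qquad DV=-mW-\mathcal C-(1-Q)F, \tag{19}
$$

where $\mathcal C=(DQ)Z+2(Q_\tau Z_\tau-Q_\sigma Z_\sigma)$. The mass term is now a positive scalar.

*Step 3: the energy.* Define $E(\tau)=\oint e\,d\sigma$, with

$$
e=|W_\tau|_h^2+|W_\sigma|_h^2+m^2r^2|W|_h^2+|V_\tau|_h^2+|V_\sigma|_h^2+r^{-2}|V|_h^2.
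$$

Since $1/r\le mr$, we have $|Z|_h\le2r\sqrt e$. Also $|\partial Z|_h\le2\sqrt e$ and $m|W|_h\le\sqrt e/r$. By (18), both right-hand sides in (19) have $h$-norm at most $C\sqrt e/r+C|F|_h$.

Differentiating $e$ gives

$$
\partial_\tau e=2\partial_\sigma\big[h(W_\tau,W_\sigma)+h(V_\tau,V_\sigma)\big]+2h(W_\tau,DW+m^2r^2W)+2h(V_\tau,DV)+O(e/r).
$$

The last term collects the derivatives of $h$ and $r$, and the term $2r^{-2}h(V,V_\tau)$. Integrating over the circle and using (17),

$$
E'\le\frac{C}{\rho_*+m^{-1/2}}\,E+Cm^{1/2}[F]\sqrt E.
$$

At $\tau=0$, $\rho$ is bounded below, so $\sqrt{E(0)}\le Cm\|Z\|_{\rm in}$. Gronwall's inequality, (17) and the Sobolev inequality on the circle yield

$$
\sup|Z|\le Cm^{1/2}\sup\sqrt E\le Cm^{3/2}e^{CJ}\big(\|Z\|_{\rm in}+[F]\big).
$$

*Step 4: derivatives.* For $j=0,1$, d'Alembert's formula bounds $\|f\|_{C^{j+1}}+\|f_\tau\|_{C^j}$ by a constant times its initial value plus $\int\|\Box f\|_{C^j}\,d\tau$. Apply this to (16), first with $j=0$ and then with $j=1$. Each application costs a factor $Cm^2$, and $3/2+4\le6$. ∎

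**Proposition 1.** *Fix a Nambu-Goto loop, $T>0$ and $\alpha\ne0$. There is $\Lambda\ge1$ such that, if $\delta\le1/(8\Lambda^2)$, the solution of Theorem 1 exists on $[0,T]$ and*

$$
\|X-\bar X\|+\|Z\|\le2\Lambda\delta. \tag{20}
$$

*For $m\ge1$ one can take $\Lambda=Cm^8e^{CJ}$.*

*Proof.* Let $Y=X-\bar X$, and let $a(T')=\|Y\|+\|Z\|$ on $[0,T']$. For small $\delta$ the conformal factor is bounded below at $\tau=0$, so the lift satisfies $a(0)\le C\delta$.

The field $Z$ solves (16) with $F=m^2(M[X]-\bar M)Z+R$. This is a polynomial in $\partial Y$, $Z$ and $\partial Z$ with no constant or linear terms. So, as long as $a\le1$,

$$
[F]\le C(1+|m^2|)\,a^2.
$$

Also $\Box Y=2M[X]Z$ gives $\|Y\|\le C(\delta+\|Z\|)$.

For $m\ge1$, Lemma 1 now implies

$$
a\le\Lambda(\delta+a^2),\qquad \Lambda=Cm^8e^{CJ}.
$$

For any other value of $m^2$, d'Alembert's formula and Gronwall's inequality give the estimate of Lemma 1 with some constant depending on $m^2$. The same inequality for $a$ then holds with some $\Lambda$.

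If $\delta\le1/(8\Lambda^2)$ and $a\le2\Lambda\delta$, this inequality improves the bound to $a\le\frac32\Lambda\delta$. By continuity, (20) holds throughout the interval of existence within $[0,T]$. The $C^1$ norm stays bounded, so the solution reaches $T$. ∎

The equation for $Y$ also bounds $Y_{\tau\tau}$. Therefore, when $\Lambda\delta$ is small,

$$
\|p-\bar p\|_{C^1([0,T]\times S^1)}+\|q-\bar q\|_{C^1([0,T]\times S^1)}\le C\Lambda\delta. \tag{21}
$$

### 3.2. Hypersurface

Let $n=2$. Write $p=e^{i\theta_+}$, $q=e^{i\theta_-}$ and $\varphi=\theta_+-\theta_-$, so that $\rho=|\sin(\varphi/2)|$. We choose the continuous determination with $0<\varphi<2\pi$ at $\tau=0$. The first cusp occurs when $\varphi$ reaches $0$ or $2\pi$.

**Theorem 2.** *Let $\bar X$ be any Nambu-Goto loop in $2+1$ dimensions, with first cusp time $\tau_1$.*

*(a) For every $\alpha\neq0$ there is $\delta_0>0$ such that every rigid string with $\delta\le\delta_0$ forms a cusp before $\tau=\pi$.*

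*(b) Suppose that the cusps of $\bar X$ at time $\tau_1$ are nondegenerate. There are $c,N>0$, depending only on $\bar X$, such that for all $m\ge1$ every rigid string with $\delta\le c\,m^{-N}$ forms a cusp. Its first cusp time is within $m^{-1/2}$ of $\tau_1$.*

*Proof.* (a) We first show that $\bar\varphi$ leaves the *closed* interval $[0,2\pi]$ at some time $\tau\le\pi$. This is the argument of [4–6], in the strict form that we need.

Let $\kappa$ be the winding number of $\bar p$. Then $\bar\varphi(\tau+\pi,\sigma+\pi)=\bar\varphi(\tau,\sigma)+2\pi\kappa$, which proves the claim if $\kappa\ne0$.

If $\kappa=0$, every value of $\bar\theta_+(u)-\bar\theta_-(v)$ occurs for some $\tau\in[0,\pi]$. Suppose that all these values lie in $[0,2\pi]$. Then $\bar p$ and $\bar q$ lie in complementary closed arcs of the unit circle. So there are a unit vector $\omega$ and a number $b$ with $\omega\cdot\bar p\ge b\ge\omega\cdot\bar q$. The closure condition in (5) forces equality everywhere. A line meets the circle in at most two points, so $\bar p$ and $\bar q$ are constant. By closure they are equal, which contradicts the absence of cusps at $\tau=0$.

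Now apply Proposition 1 with $T=\pi$. By (21), $\varphi$ also leaves $[0,2\pi]$ when $\delta$ is small. By continuity it takes the value $0$ or $2\pi$ at an earlier time.

(b) At a cusp at time $\tau_1$, the function $\bar\varphi(\tau_1,\cdot)$ has an extremum, so $\bar\varphi_\sigma=0$. Nondegeneracy then gives $\bar\varphi_\tau\ne0$, with the sign that takes $\bar\varphi$ out of $[0,2\pi]$. By compactness,

$$
\rho_*(\tau)\ge c(\tau_1-\tau),\qquad 0\le\tau\le\tau_1.
$$

Take $T=\tau_1+c'm^{-1/2}$, where $c'\le1$ is small and independent of $m$. At time $T$, $\bar\varphi$ lies at distance at least $c\,m^{-1/2}$ outside $[0,2\pi]$ for some $\sigma$. Moreover,

$$
J\le\int_0^{\tau_1}\frac{d\tau}{c(\tau_1-\tau)+m^{-1/2}}+1\le C(1+\log m).
$$

Hence $\Lambda$ is bounded by a constant times a power of $m$.

For suitable $c$ and $N$, the hypothesis $\delta\le c\,m^{-N}$ allows us to apply Proposition 1. It also makes the error in (21) as small a multiple of $m^{-1/2}$ as we wish. Then $\varphi$ has left $[0,2\pi]$ by time $T$, while $\rho>0$ for $\tau\le\tau_1-m^{-1/2}$. ∎

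### 3.3. Higher codimension

For $n=3$, a nondegenerate cusp is a transversal crossing of the curves $\bar p$ and $\bar q$ on the sphere. Loops all of whose cusps are nondegenerate form an open dense set [6]. For $n\ge4$ no cusp can be nondegenerate, so the next theorem then concerns loops without cusps.

**Theorem 3.** *Let $n\ge3$. Suppose that all cusps of the Nambu-Goto loop $\bar X$ in $0\le\tau\le T$ are nondegenerate, and that none lies on $\tau=T$.*

*For every $\alpha\ne0$ there is $\delta_0>0$ with the following property. If $\delta\le\delta_0$, the solution of Theorem 1 exists on $[0,T]$. It has exactly one cusp near each cusp of $\bar X$, this cusp is nondegenerate, and there are no other cusps and no kinks.*

*For $m\ge1$ one can take $\delta_0=c\,m^{-N}$, where $c,N>0$ depend only on $\bar X$ and $T$.*

*Proof.* Nondegenerate cusps are isolated, so there are finitely many. Near one of them, choose a chart $\chi$ of $S^2$. The map $\chi(\bar p)-\chi(\bar q)$ takes values in $\mathbb R^2$ and has a zero with invertible derivative. By the inverse function theorem, there is a fixed small disc about this zero on which every sufficiently $C^1$-close map has exactly one zero, again with invertible derivative. Outside these discs, $\bar\rho$ is bounded below. By (21), the conclusions hold with $\delta_0=c/\Lambda^2$.

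Let $\tau_i$ be the cusp times of $\bar X$. By nondegeneracy, $\bar\rho$ is at least a constant times the distance to the set of cusps. So $\rho_*(\tau)\ge c\min_i|\tau-\tau_i|$, or $\rho_*\ge c$ if there are no cusps. Hence $J\le C(1+\log m)$, and $\Lambda$ grows at most like a power of $m$. ∎

For $n=3$ the singularity is a cusp in the ordinary sense. Along the curve of constant $X^0$ through it, $p-q$ has a simple zero, so the unit tangent $(p-q)/|p-q|$ reverses direction.

The first cusp is a singularity of the rigid string itself, by Theorem 1(b). Later cusps belong to the continuation defined by (10).

## 4. Testing the criterion: examples

To decide whether given rigid initial data lead to a cusp, one proceeds as follows.

- Lift the data and evolve them with (10).
- If $\Omega$ reaches zero, the string has a cusp there. While $\Omega>0$, the string is regular.
- If an expansion $\vartheta$ diverges while the string is still regular, restart with $\vartheta=0$. By Theorem 1(b) this does not change the string.

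Near a Nambu-Goto loop no evolution is needed, because Theorems 2 and 3 give the answer from $\bar p$ and $\bar q$.

### 4.1. Helical string in breathing mode

For $0<b<1$, let

$$
\bar X=\big(\tau,\ \sqrt{1-b^2}\cos\tau\cos\sigma,\ \sqrt{1-b^2}\cos\tau\sin\sigma,\ b\sigma\big).
$$

This string is periodic up to a translation. That is enough for Proposition 1, applied to periodic perturbations.

Here $\bar\rho^2=b^2+(1-b^2)\cos^2\tau\ge b^2$, so $J\le T/b$ and $\Lambda\le Cm^8$. For $m\ge1$, every rigid perturbation with $\delta\le c\,m^{-16}$ has neither cusps nor kinks up to time $T$. The perturbation need not be helical.

### 4.2. Circular loop

For $\bar X=(\tau,\cos\tau\cos\sigma,\cos\tau\sin\sigma)$ we find $\bar\varphi=\pi+2\tau$. The collapse at $\tau_1=\pi/2$ is nondegenerate. By Theorem 2(b), every planar rigid perturbation with $\delta\le c\,m^{-N}$ forms a cusp near that time, whether or not it is circular.

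Some restriction on the data is necessary. For $\alpha>0$, (2) has the static circular solution of radius $\sqrt{\alpha/\mu}$ found in [11], which never forms a cusp.

On this static circle, $H\cdot K(k,k)$ is a positive constant. With $\vartheta=\ell'/\ell$, (12) becomes

$$
\ell''+\tfrac12H\cdot K(k,k)\,\ell=0,
$$

and every solution has infinitely many zeros. These zeros only force a restart of the lift. It is the zeros of $\Omega$, and not those of $\ell$, that mark the cusps.

### 4.3. A loop with two cusps in 3+1 dimensions

Take

$$
\bar p=(\cos u,\sin u,0),\qquad \bar q=(\sin v,0,\cos v).
$$

In one period there are two cusps, at $\tau=\pi/4$ and $\sigma=-\pi/4,\ 3\pi/4$. At both, $\bar p'$ and $\bar q'$ are orthogonal unit vectors. By Theorem 3, both cusps persist for every rigidity.

The same loop shows that stable cusps also occur far from the Nambu-Goto solutions. On the slice $\tau=\pi/4$, keep $X=\bar X$ and $X_\tau=\bar X_\tau$, and choose any vector $\zeta$. Near each cusp, define $Z$ and $Z_\tau$ by

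$$
Z_\sigma=(Z\cdot X_\sigma)Z,\qquad Z_\tau=(Z\cdot X_\tau)Z,\qquad Z=\zeta\ \text{ at the cusp}.
$$

These data satisfy (11). On the rest of the slice $\Omega>0$, so we may extend $Z$ and the normal part of $Z_\tau$ freely, and fix the tangential part of $Z_\tau$ by (11).

Now solve (10) for a short time in both directions. The proof of Theorem 1(a) applies unchanged. At each cusp, (13) shows that $X_{uv}$ is parallel to $X_u$ and $X_v$, so $p_v=q_u=0$ there. Thus $d(p-q)$ is the same as for $\bar X$, and both cusps are nondegenerate and isolated.

Slightly earlier, the solution is therefore a regular closed rigid string. If $\zeta\cdot(1,\bar p)\ne0$ at the cusp, then by (15) its mean curvature diverges as the cusp is approached:

$$
\sqrt{H^2}\sim\frac{2\,|\zeta\cdot(1,\bar p)|}{\rho}.
$$

The coefficient can be arbitrarily large. Smooth initial data close to those of this string, lifted with the same expansions, give nearby solutions of (10). By continuous dependence and the inverse function theorem, they too form cusps with divergent mean curvature.

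## 5. Conclusions and remarks

The rigid string is described by the polynomial system (10), with the Raychaudhuri equations (12) as constraints. This system passes smoothly through cusps, and it identifies them exactly as the zeros of the conformal factor.

It follows that rigidity of either sign does not remove cusps. They form on a neighborhood of every Nambu-Goto loop in $2+1$ dimensions, and every nondegenerate cusp persists in $3+1$ dimensions. The neighborhoods are open in the full phase space of the fourth order theory. For nondegenerate cusps and small positive rigidity their radius is at least a constant times $\alpha^{N/2}$. In particular, no perturbation that vanishes to all orders in $\alpha$ can remove such a cusp.

The results have three limits. First, we do not claim that all rigid strings form cusps, which the static circle shows to be false. Second, our exponent $N$ depends on the loop, and we do not know whether the radius can be chosen independent of $\alpha$. Third, we treat the action (1) only. The term linear in the curvature that exists in $2+1$ dimensions [13], and the quartic terms that arise for Abelian Higgs vortices [12], require separate arguments.
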